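# Locally induced Galois representations in infinite families of eigenforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serre proved that a newform $f$ of weight at least two without complex multiplication has $a_p(f)\neq0$ for all primes $p$ outside a set of density zero. We show that one such set can serve an infinite family of newforms. Our main theorem treats all non-CM newforms of a fixed weight and of level dividing $N\ell^\infty$, for a prime $\ell\ge5$, with no hypothesis on ordinarity or on residual images. We also treat all weights at once, at a fixed squarefree level with suitable character. Finally, for squarefree $N$ and almost all $p$, we prove that $U_p$ is semisimple on $S_k(\Gamma_0(Np))$ for every $k$.

## 1. Introduction

Let $f$ be a newform of weight $k\geq2$ and character $\chi$, and let $p$ be prime to its level. The $p$-adic representation of $f$ is induced at $p$ from the unramified quadratic extension of $\mathbf Q_p$ exactly when $a_p(f)=0$ [Br, Prop. 3.1.2]. Lehmer asked whether this ever happens for $\Delta$. We ask about a whole family of forms.

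**Question.** Given an infinite family of non-CM newforms, for which primes $p$ does some member have $a_p(f)=0$?

For a single form, these primes have density zero [Se]. Calegari and Sardari [CS] fix an odd $p$ and the level, and prove that only finitely many non-CM forms of even weight have $a_p(f)=0$. Bao [Ba] proves that a level one form with exceptional residual image at $p$ has $a_p(f)\ne0$. When the level grows, the trace formula shows that a proportion tending to zero of the forms have $a_p(f)=0$ [MS], and only finitely many modular Jacobians are supersingular at a given prime [KMRX]. All of this leaves open whether the primes in the Question have density zero. They need not: if the family consists of all non-CM newforms of weight two, every prime occurs.

We prove that the density is zero for families of two kinds. Let $\alpha_p,\beta_p$ be the roots of $X^2-a_p(f)X+\chi(p)p^{k-1}$, and put
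$$r_p(f)=\frac{a_p(f)^2}{\chi(p)p^{k-1}}=2+\frac{\alpha_p}{\beta_p}+\frac{\beta_p}{\alpha_p}.$$
This number is unchanged by twisting. *Almost all primes* means a set of natural density one. In the first theorem the weight varies.

**Theorem 1.0.1.** *Let $N>1$ be squarefree, let $\chi=\prod_{q\mid N}\chi_q$ be an even character modulo $N$, and let $\lambda\in\overline{\mathbf Q}$. Assume one of the following.*

*(a) $\chi=1$ and $\lambda\neq0$.*

*(b) $\lambda=0$, one component $\chi_{q_0}$ has order at least $7$, and the other components have odd order.*

*Then for almost all primes $p$, no newform $f$ of level $N$ and character $\chi$, of any weight, has $r_p(f)=\lambda$.*

**Corollary 1.0.2.** *Let $N\ge1$ be squarefree. For almost all primes $p$, the following holds for every $k$. If $f\in S_k(\Gamma_0(N))$ is an eigenform and $\alpha_p/\beta_p$ is a root of unity, then $a_p(f)=0$. In particular the bound $|a_p(f)|\le 2p^{(k-1)/2}$ is always strict, and $U_p$ is semisimple on $S_k(\Gamma_0(Np))$.*

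Coleman and Edixhoven [CoE] proved this semisimplicity in weight two, and deduced it in general from the conjectural semisimplicity of crystalline Frobenius. Gouvêa [Go] obtained it for $N=1$ from Hatada's congruences.

In our main theorem the level varies. Write $F_f$ for the number field generated by all the $r_p(f)$.

**Theorem 1.0.3.** *Fix $k\ge2$, a prime $\ell\geq5$ and an integer $N$ prime to $\ell$. For almost all primes $p$, every non-CM newform $f$ of weight $k$ and level dividing $N\ell^\infty$ has $a_p(f)\neq0$.*

*More generally, fix $\lambda\in\overline{\mathbf Q}$ and $d\ge1$. For almost all primes $p$, every such $f$ satisfies*
$$r_p(f)\neq\lambda\qquad\text{and}\qquad[\mathbf Q(r_p(f)):\mathbf Q]\ge\min\{d,[F_f:\mathbf Q]\}.$$

For a single form, the last inequality is due to Koo, Stein and Wiese [KSW].

**Example 1.0.4.** There are no CM forms of $5$-power level. So for almost all $p$, the operator $T_p$ is invertible on $S_2(\Gamma_1(5^n))$ for every $n$. For such $p$, no curve $X_0(5^n)_{\mathbf F_p}$ has a nonconstant map over $\mathbf F_p$ to a supersingular elliptic curve. In the other direction, let $\chi$ have conductor $29$ and order $7$. For almost all $p$, the operator $T_p$ is invertible on $S_k(29,\chi)$ for every $k$.

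**Remark 1.0.5.** These results do not settle Lehmer's question, and they say nothing about a prime specified in advance. They also do not cover the condition $a_p(f)=0$ for level one forms of all weights. There our sieve would need a much better bound than is known for the number of mod $\ell$ eigenforms with coefficients in $\mathbf F_\ell$.

### Sketch of the proof

For Theorem 1.0.1 we sieve with auxiliary primes $\ell$. Up to twist, all weights together give only $O(\ell^2)$ representations modulo $\ell$. A congruence condition on $p$ disposes of the small ones. Each of the others takes the value $\lambda$ with probability $O(\ell^{-2})$. By independence, every $\ell$ removes a fixed proportion of the remaining primes.

Theorem 1.0.3 has two steps. First we show that, for a typical Frobenius class, the forms with $a_p(f)=0$ have Hecke fields of bounded degree over $\mathbf Q(\mu_{\ell^\infty})$. This is a locally uniform version of the multiplicity bounds of Harris [Har] and Calegari–Emerton [CE]. It uses Pan's local-global compatibility theorem [Pa] and a dimension inequality of the kind found in [GN].

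Next we pass from a sequence of such forms to a limit representation in characteristic $\ell$. Coefficients in these Hecke fields are controlled by short sums of roots of unity. Hida [Hi] and Stubley [St] exploited this for ordinary families, where the weight can be varied. We have no such family, and use the sums instead to show that there are only polynomially many limits to precision $j$. A random Galois element has trace zero to precision $j$ in a given limit with exponentially small probability. Limits that are dihedral need a first-order version of this argument.

Theorem 1.0.1 and Corollary 1.0.2 are proved in §2, and Theorem 1.0.3 in §3.

### Notation and Conventions

We fix embeddings $\overline{\mathbf Q}\hookrightarrow\overline{\mathbf Q}_\ell$ and normalize the valuation by $v(\ell)=1$. The mod $\ell$ cyclotomic character is $\omega$. For a newform $f$, let $K_f$ be its Hecke field and $\rho_f$ its $\ell$-adic representation, with $\operatorname{tr}\rho_f(\mathrm{Frob}_p)=a_p(f)$. Let $\overline\rho_f$ be the semisimplified reduction. We use local-global compatibility for $\rho_f$ at all primes [Ca, Sa].

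Representations are continuous, and $\mathrm P\rho$ is the projective representation attached to $\rho$. We put $r_\rho=(\operatorname{tr}\rho)^2/\det\rho$ and $r_f=r_{\rho_f}$. Profinite groups carry the Haar probability measure $\operatorname{vol}$. For pseudorepresentations and their deformation rings we refer to [Ch].

## 2. Galois Representations

### 2.1. Preliminaries

Let $G$ be the Galois group of the maximal extension of $\mathbf Q$ unramified outside a finite set of places containing $\infty$ and an odd prime $\ell$. By Chebotarev's theorem, the primes whose Frobenius classes lie in a given closed null subset of $G$ have density zero.

Call a two-dimensional representation $\rho$ *degenerate* if $\mathrm P\rho(G)$ is not Zariski dense in $\mathrm{PGL}_2$. After extension of scalars, a degenerate semisimple representation is a sum of two characters, or is induced from a quadratic field, or has finite projective image. If $f$ is a non-CM newform of weight at least two, then $\rho_f$ is nondegenerate [Ri].

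**Lemma 2.1.1.** *Let $\rho,\rho':G\to\mathrm{GL}_2(\overline{\mathbf Q}_\ell)$ be nondegenerate and let $\lambda\in\overline{\mathbf Q}_\ell$. The set $\{r_\rho=\lambda\}$ is null. So is $\{r_\rho=r_{\rho'}\}$, unless it is all of $G$.*

*Proof.* By Goursat's lemma, the Zariski closure of the image of $G$ in $\mathrm{PGL}_2\times\mathrm{PGL}_2$ is the whole group or the graph of an automorphism. It is therefore connected, and every nonempty open subset of the image is Zariski dense in it. The image is a compact $\ell$-adic Lie group. A nonzero regular function on the closure restricts to a locally analytic function on this group which vanishes on no open set, so its zero set is null. ∎

Let $\mathbf F$ be a finite field of characteristic $\ell$, and let $\kappa$ be a finite extension of $\mathbf F((\tau))$. Let $U\subseteq G$ be open and closed. Call a continuous function $u:U\to\mathcal O_\kappa$ *spread* if there is $C>0$ such that
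$$\operatorname{vol}\{g\in U:u(g)\equiv c\bmod\tau^j\}\le Ce^{-j/C}\qquad\text{for all }c\in\mathcal O_\kappa,\ j\ge1.$$

**Lemma 2.1.2.** *If $\rho:G\to\mathrm{GL}_2(\kappa)$ is nondegenerate, then $r_\rho$ is spread.*

*Proof.* We use Pink's theorem [Pi, Thm. 0.2]. In odd characteristic, it shows that a compact Zariski dense subgroup of $\mathrm{PGL}_2(\kappa)$ is open in $H(\kappa_0)$, for a local subfield $\kappa_0\subseteq\kappa$ and a $\kappa_0$-form $H$ of $\mathrm{PGL}_2$.

The function $r=1+\operatorname{tr}\mathrm{Ad}$ is regular and nonconstant on $H$. Cover $\mathrm P\rho(G)^2$ by finitely many analytic charts. On each of them $r(h)-r(h')$ is a nonzero convergent power series. By Weierstrass preparation, the set where it is divisible by $\tau^j$ has exponentially small measure. That measure bounds the square of the measure in the definition, for every $c$. ∎

### 2.2. Residual images at squarefree level

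In §§2.2–2.3 we keep the hypotheses of Theorem 1.0.1, and $f$ is a newform of level $N$ and character $\chi$. Its weight is even. In case (a), let $q_0$ be any prime dividing $N$. In case (b), let $m$ be the order of $\chi_{q_0}$. Let $e$ be the degree of $\lambda$.

Call a prime $\ell>\max(N^6,8e)$ *suitable* if:

* $q_0$ is not a square modulo $\ell$;
* in case (a), $\lambda$ is a unit above $\ell$;
* in case (b), $\ell\not\equiv\pm1\pmod m$.

There are infinitely many suitable primes. In case (b) this follows from quadratic reciprocity, because $\varphi(m)>2$ and $q_0\nmid4m$.

**Lemma 2.2.1.** *Let $\ell$ be suitable. One of the following holds.*

1. *The image of $\mathrm P\overline\rho_f$ is conjugate to $\mathrm{PSL}_2(\mathbf F_Q)$ or $\mathrm{PGL}_2(\mathbf F_Q)$, where $Q\ge\ell^2$ is a power of $\ell$.*
2. *We are in case (a), and $\operatorname{tr}\overline\rho_f$ takes values in $\mathbf F_\ell$.*
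3. *We are in case (b), and $\overline\rho_f=\theta_1\oplus\theta_2$, where $\theta_1/\theta_2=\omega^j\prod_q\chi_q^{\pm1}$ with $j$ odd.*

*Proof.* For $q\mid N$, the semisimplification of $\overline\rho_f$ on a decomposition group $D_q$ is a sum of two characters. On inertia they are $1$ and $\chi_q$, so their ratio on inertia does not have order two. In case (a) their values at Frobenius are $a_q(f)=\pm q^{k/2-1}$ and $qa_q(f)$. In both cases their ratio on $D_{q_0}$ has order at least $7$; in case (a) this is because $\ell>q_0^6$.

Suppose that $\psi^2=1$, that $\psi$ is unramified outside $N\ell\infty$, and that twisting by $\psi$ preserves each of these pairs of characters. We claim that $\psi=1$. On any subgroup of $D_q$, the character $\psi$ is trivial or equals the ratio of the pair. So $\psi$ is unramified at all $q\mid N$ and trivial on $D_{q_0}$. Since $q_0$ is not a square modulo $\ell$, the claim follows.

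If $\overline\rho_f$ is reducible, its constituents are Dirichlet characters, and the description of inertia gives (2) or (3). The exponent $j$ is odd because $\overline\rho_f$ is odd and $\chi$ is even.

Suppose that $\overline\rho_f$ is irreducible. The claim shows that it is not dihedral. Its projective image has an element of order at least $7$, so it is not $A_4$, $S_4$ or $A_5$. Dickson's classification now gives (1), except possibly with $Q=\ell$.

Suppose that $Q=\ell$. In case (b), inertia at $q_0$ gives $\zeta_m+\zeta_m^{-1}\in\mathbf F_\ell$, contrary to the choice of $\ell$. In case (a), the Frobenius conjugate of $\overline\rho_f$ is isomorphic to $\overline\rho_f\otimes\psi$ for some $\psi$. The determinant $\omega^{k-1}$ and the local characters above are $\mathbf F_\ell$-valued. So the claim applies to $\psi$, and (2) holds. ∎

### 2.3. Proof of Theorem 1.0.1

For suitable $\ell$, consider the following condition on $p$ modulo $N\ell$.

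**$(A_\ell)$** In case (a), $\overline\lambda p$ is not the square of an element of $\mathbf F_\ell$. In case (b), the order of $p$ modulo $\ell$ and the order of $-\chi_{q_0}(p)$ have different $2$-parts.

For each unit class modulo $N$, at least half of the unit classes modulo $\ell$ satisfy $(A_\ell)$. If $p$ satisfies $(A_\ell)$, and $f$ falls under (2) or (3) of Lemma 2.2.1, then $r_p(f)\neq\lambda$. For (2) this holds because $k$ is even. For (3), the equation $a_p(f)=0$ would give $p^j=-\prod_q\chi_q(p)^{\mp1}$ in $\overline{\mathbf F}_\ell$ with $j$ odd.

Now consider the representations of type (1). Every $\overline\rho_f$ is a twist of one arising in level $\Gamma_1(N)$ and weight at most $\ell+1$ [Ed, Thm. 3.4]. So there are at most $C\ell^2$ projective representations $\mathrm P\overline\rho_f$, where $C$ depends only on $N$.

Each one of type (1) maps $G'=\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q^{\rm ab})$ onto the simple group $\mathrm{PSL}_2(\mathbf F_Q)$, and so cuts out an extension $L/\mathbf Q^{\rm ab}$. If two of them give the same $L$, they agree on $G'$ after a conjugation and an automorphism of $\mathbf F_Q$. They then agree on $G_{\mathbf Q}$, because $\mathrm{PSL}_2(\mathbf F_Q)$ has trivial centralizer. Hence the following condition on $g\in G_{\mathbf Q}$ depends only on $L$.

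**$(B_L)$** The value $r_{\overline\rho_f}(g)$ is not conjugate to $\overline\lambda$ over $\mathbf F_\ell$.

Among the $Q(Q^2-1)$ matrices with a given nonzero determinant, at most $Q^2+Q$ have a given trace. So on every coset of $G'$, condition $(B_L)$ fails with probability at most $2e/(Q-1)\le4e/\ell^2$.

The group $G'$ surjects onto the product of any finitely many distinct nonabelian simple quotients. Therefore the conditions $(B_L)$, for all $L$ and all $\ell$, are independent on each coset of $G'$. On each coset, those belonging to one $\ell$ all hold with probability at least
$$(1-4e/\ell^2)^{C\ell^2}\ge c:=\exp(-8eC).$$

Say that $\ell$ *excludes* $p$ if $(A_\ell)$ and all the $(B_L)$ belonging to $\ell$ hold for $\mathrm{Frob}_p$. In that case $r_p(f)\neq\lambda$ for every $f$, whatever its weight. Given the class modulo $N$, the conditions $(A_\ell)$ are independent. By Chebotarev's theorem, the primes excluded by none of $n$ given suitable primes have density at most $(1-c/2)^n$. Let $n\to\infty$. ∎

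### 2.4. Proof of Corollary 1.0.2

Choose two primes $\ell_1,\ell_2\nmid N$. The eigenforms in question have finitely many residual representations modulo each $\ell_i$. Suppose that $\alpha_p/\beta_p$ is a root of unity, with $p\nmid N\ell_1\ell_2$. The prime-to-$\ell_i$ part of its order is then bounded for $i=1,2$. So only finitely many values of $r_p(f)$ need to be considered. Apply Theorem 1.0.1(a) to the nonzero ones, and to each divisor of $N$ greater than one.

There remain the forms of level one, for which we argue as in [Go]. Write $a_p(f)=(\xi+\xi^{-1})p^{(k-1)/2}$, where $\xi$ is a root of unity of bounded order. For large $p$, some automorphism fixes $\xi$ and negates $\sqrt p$. Thus $-a_p(f)$ is also an eigenvalue of $T_p$ in level one. All such eigenvalues are congruent to $1+p$ modulo $8$ [Hat]. It follows that $(\xi+\xi^{-1})/4$ is an algebraic integer. Its conjugates have absolute value less than one, so it is zero.

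In particular $\alpha_p\neq\beta_p$, so $U_p$ is semisimple on the $p$-old forms. On the $p$-new forms, $U_p^2=p^{k-2}$. ∎

## 3. Galois Deformations in a Tower

### 3.1. Normalized newforms

**Assumption 3.1.1.** Fix $k,\ell,N,\lambda,d$ as in Theorem 1.0.3, and increase $d$ so that $\lambda$ has degree at most $d$. Let $G$ be the Galois group of the maximal extension of $\mathbf Q$ unramified outside $N\ell\infty$. Let $\mathcal F$ be the set of non-CM newforms of weight $k$ and level dividing $N\ell^\infty$ whose character has conductor dividing $N\ell$.

Since $\ell$ is odd, every form in Theorem 1.0.3 has a twist in $\mathcal F$ by a character of $\ell$-power conductor. So it suffices to treat $\mathcal F$. This set is stable under Galois conjugation.

Let $f\in\mathcal F$, and let $\pi_\ell$ be its local component at $\ell$. Because $\ell$ is odd, the semisimplified Weil group representation of $\pi_\ell$ is a sum of two characters or is induced from a tame quadratic extension. Its determinant is tame. So wild inertia acts by $\theta\oplus\theta^{-1}$, where $\theta$ is a character of $1+\mathfrak m_L$ for a field $L$ with $[L:\mathbf Q_\ell]\le2$. Let $\ell^{n(f)}$ be the order of $\theta$. Put $\Gamma_m=1+\ell^mM_2(\mathbf Z_\ell)$.

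**Lemma 3.1.2.** *Let $n=n(f)$. Then $K_f$ contains $\zeta_{\ell^n}+\zeta_{\ell^n}^{-1}$, the conductor of $\pi_\ell$ divides $\ell^{2n+2}$, and $\dim\pi_\ell^{\Gamma_{n+1}}\ge\ell^n$. In particular, only finitely many $f\in\mathcal F$ have a given value of $n(f)$.*

*Proof.* The traces of inertia lie in $K_f$, which gives the first assertion.

Put $m=n+1$. As $\ell\ge5$, the logarithm identifies $1+\mathfrak m_L$ with $\mathfrak m_L$, so $\theta$ is trivial on $1+\ell^n\mathfrak m_L$. Let $\psi$ be a character of $\mathbf Q_\ell^\times$ trivial on $1+\ell^m\mathbf Z_\ell$. The conductor formulas show that $\pi_\ell\otimes\psi$ has conductor dividing $\ell^{2m}$. Its central character has conductor dividing $\ell^m$. Its new vector is therefore fixed by
$$\left\{\begin{pmatrix}a&b\\c&a'\end{pmatrix}\in\mathrm{GL}_2(\mathbf Z_\ell):c\equiv0\bmod\ell^{2m},\ a'\equiv1\bmod\ell^m\right\}.$$
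So $\pi_\ell$ has a nonzero vector on which this group acts by $\psi^{-1}\circ\det$. These vectors are linearly independent as $\psi|_{\mathbf Z_\ell^\times}$ varies. They are all fixed by the subgroup $a\equiv1\bmod\ell^m$, which is conjugate to $\Gamma_m$. ∎

### 3.2. Bounding the Hecke fields

Let $Y_m$ be the open adelic modular curve of tame level $K_1(N)$ and level $\Gamma_m$ at $\ell$. Put
$$\widetilde H^i=\varinjlim_mH^i(Y_m,\mathbf F_\ell),\qquad M=(\widetilde H^1)^\vee,\qquad\Lambda=\mathbf F_\ell[[\Gamma_1]].$$
The $\Lambda$-module $M$ is finitely generated [Em]. Let $J$ be the maximal ideal of $\Lambda$. The graded ring $\operatorname{gr}_J\Lambda$ is a polynomial ring in four variables, and the kernel of $\Lambda\to\mathbf F_\ell[\Gamma_1/\Gamma_m]$ lies between $J^{4\ell^{m-1}}$ and $J^{\ell^{m-1}}$ [DDMS, Ch. 7].

For a finitely generated $\Lambda$-module $X$, let $\delta(X)$ be the degree of polynomial growth of $\dim X/J^jX$. Then $X$ is torsion if and only if $\delta(X)\le3$.

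Let $\mathbf T$ be the $\ell$-adic Hecke algebra of the tower, generated topologically by the operators $T_p,S_p^{\pm1}$ for $p\nmid N\ell$; see [Pa, §6]. It is a finite product of complete Noetherian local rings, each a quotient of a pseudodeformation ring of $G$. It acts $\Lambda$-linearly on $M$, and continuously on each finite quotient $M/J^jM$. Its pseudorepresentation gives a continuous function $r:G\to\mathbf T$ with
$$r(\mathrm{Frob}_p)=T_p^2/(pS_p).$$

**Lemma 3.2.1.** *For every maximal ideal $\mathfrak n$ of $\mathbf T$, we have $\delta(M/\mathfrak nM)\le1$.*

*Proof.* We may extend scalars. The admissible $\mathrm{GL}_2(\mathbf Q_\ell)$-representation $V=\widetilde H^1[\mathfrak n]$ has a central character, since the centre acts through limits of the operators $S_p$.

Pan's local-global compatibility theorem [Pa, §6.3] applies to Eisenstein maximal ideals as well as to the others. It says that completed cohomology, localized at $\mathfrak n$ and with fixed central character, lies in the block attached to the residual representation at $\ell$. It also says that the local pseudodeformation ring $R^{\rm ps}$ acts in the same way through $\mathbf T$ and through the centre of that block.

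The endomorphism ring of a projective generator of the dual block is finite over $R^{\rm ps}$ [PT, Thm. 1.3]. The module over this ring corresponding to $V$ is finitely generated, by admissibility. It is killed by the maximal ideal of $R^{\rm ps}$, so it is finite. Hence $V$ has finite length.

Finally, every irreducible admissible mod $\ell$ representation of $\mathrm{GL}_2(\mathbf Q_\ell)$ has $\Gamma_m$-invariants of dimension $O(\ell^m)$ [Mo]. ∎

**Lemma 3.2.2.** *Let $P\in\mathbf F_\ell[X]$ be nonzero. For all $g\in G$ outside a null set, $M/P(r(g))M$ is a torsion $\Lambda$-module.*

*Proof.* Let $\mathcal Q$ be the skew field of fractions of $\Lambda$. The $\mathcal Q\otimes\mathbf T$-module $\mathcal Q\otimes_\Lambda M$ has finite length. The annihilators in $\mathbf T$ of its simple quotients form a finite set of primes $\mathfrak p$ containing $\ell$, each with $\delta(M/\mathfrak pM)=4$. If $M/hM$ is not torsion, then $h$ lies in one of them. So it suffices to fix such a $\mathfrak p$ and show that $P(r(g))\notin\mathfrak p$ for almost all $g$.

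We first show that $\dim\mathbf T/\mathfrak p\ge3$. Let $X$ be a Hecke-equivariant quotient of $M/\mathfrak pM$, and let $z$ lie in the maximal ideal of $\mathbf T/\mathfrak p$. Then $z^cX\subseteq JX$ for some $c$, and so
$$\dim X/J^jX\le cj\,\dim X/(zX+J^jX).$$
Thus $\delta(X)\le\delta(X/zX)+1$. Apply this along a system of parameters. With Lemma 3.2.1, it gives $4\le\dim\mathbf T/\mathfrak p+1$.

A prime $\mathfrak q\supset\mathfrak p$ of dimension one gives a semisimple representation $\rho_{\mathfrak q}$ over a local field of characteristic $\ell$. We claim that the $\mathfrak q$ with $\rho_{\mathfrak q}$ degenerate lie in a closed set of dimension at most two.

Sums of two characters, and inductions from the finitely many quadratic fields unramified outside $N\ell\infty$, are parametrized by finitely many completed group rings in characteristic $\ell$. These rings have dimension at most two by class field theory. They are finite over the pseudodeformation ring, since they are generated by eigenvalues. If instead the projective image is finite, then $r_{\rho_{\mathfrak q}}$ equals its residual value. This is a closed condition under which the determinant determines the trace, so it defines a locus of dimension at most one. This proves the claim.

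The primes of dimension one are dense in $\operatorname{Spec}\mathbf T/\mathfrak p$, so some $\rho_{\mathfrak q}$ is nondegenerate. By Lemma 2.1.2, $P(r_{\rho_{\mathfrak q}}(g))\neq0$ for almost all $g$. ∎

Put
$$\mathcal F_D=\{f\in\mathcal F:[K_f(\mu_{\ell^\infty}):\mathbf Q(\mu_{\ell^\infty})]\le D\}.$$

**Proposition 3.2.3.** *For every $g\in G$ outside a null set, there are a neighbourhood $U$ of $g$ and an integer $D$ with the following property. If $U$ contains a Frobenius element at $p$, and $f\in\mathcal F$ has $[\mathbf Q(r_p(f)):\mathbf Q]\le d$, then $f\in\mathcal F_D$.*

*Proof.* Let $P$ be the product of all monic polynomials over $\mathbf F_\ell$ of degree at most $d$. Take $g$ as in Lemma 3.2.2, and put $h=P(r(g))$.

Some nonzero homogeneous $\Phi\in\operatorname{gr}\Lambda$, of degree $b$ say, kills $\operatorname{gr}(M/hM)$. Let $e_1,\dots,e_s$ be a basis of $M/JM$. There are then $m_i\in M$ such that $hm_i$ lies in $J^bM$ and has class $\Phi e_i$ in $\operatorname{gr}^bM$.

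Choose $U$ so that $h'=P(r(g'))$ and $h$ act in the same way on $M/J^{b+1}M$ for all $g'\in U$. The same elements $m_i$ show that $\operatorname{gr}(M/h'M)$ is a quotient of $(\operatorname{gr}\Lambda/\Phi)^s$. Hence
$$\dim(\widetilde H^1[h'])^{\Gamma_m}=O(\ell^{3m}),$$
uniformly for $g'\in U$. The kernel of $H^1(Y_m,\mathbf F_\ell)\to\widetilde H^1$ is $H^1(\Gamma_m,\widetilde H^0)$, which has dimension $3\varphi(\ell^m)$ by Shapiro's lemma. So there is $C$ such that
$$\dim H^1(Y_m,\mathbf F_\ell)[h']\le C\ell^{3m}\qquad(g'\in U,\ m\ge1).\tag{3.2.1}$$

Now take $p$ and $f$ as in the statement. Put $n=n(f)$ and $m=n+1$. Let $P_f\in\mathbf Z[1/p][X]$ be the minimal polynomial of $r_p(f)$. Consider the operator $P_f(T_p^2/(pS_p))$ on
$$H=H^1(Y_m,\operatorname{Sym}^{k-2}\mathbf Z_\ell^2).$$
The curve is affine and $\Gamma_m$ acts trivially on the coefficients modulo $\ell$. So $H/\ell H\cong H^1(Y_m,\mathbf F_\ell)^{k-1}$ as Hecke modules. The reduction of $P_f$ divides $P$. By (3.2.1), the kernel of our operator on $H\otimes\overline{\mathbf Q}_\ell$ has dimension at most $(k-1)C\ell^{3m}$.

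This kernel contains the contribution of every $f^\sigma\otimes\psi$. Here $\sigma$ is an embedding of $K_f$, and $\psi$ is one of the $\ell^n$ characters modulo $\ell^m$ of $\ell$-power order. These forms are distinct, since the wild part of the character determines $\psi^2$. Each contributes dimension at least $\ell^n$, by Lemma 3.1.2. Therefore
$$[K_f:\mathbf Q]\,\ell^{2n}\le(k-1)C\ell^{3n+3}.$$
The same lemma shows that $K_f\cap\mathbf Q(\mu_{\ell^\infty})$ has degree at least $\ell^n/3$. So any $D\ge3(k-1)C\ell^3$ works. ∎

### 3.3. Limits in characteristic $\ell$

There are finitely many residual representations $\overline\rho_f$ with $f\in\mathcal F$, because $\mathbf T$ is semilocal. There are also finitely many determinants. If $r_p(f)$ has degree at most $d$, then $a_p(f)$ has degree at most $2d\varphi(N\ell)$. We can therefore choose a finite extension $E/\mathbf Q_\ell$, with integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbf F$, such that:

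* $E$ contains $\zeta_\ell$, the values of all these determinants, and all these numbers $a_p(f)$;
* $\mathbf F$ contains all the residual traces;
* $E(\mu_{\ell^\infty})/E$ is totally ramified.

Let $B_D\subseteq G$ be the set of limits of sequences $(g_i)$ for which there are pairwise distinct $f_i\in\mathcal F_D$ with $\operatorname{tr}\rho_{f_i}(g_i)\in E$. The aim of this subsection is the following.

**Proposition 3.3.1.** *The set $B_D$ is null.*

By passing to subsequences, we may fix the residual trace and the determinant. Let $(R,\mathfrak m)$ be the corresponding pseudodeformation ring over $\mathcal O$ with fixed determinant, and let $t:G\to R$ be the universal trace. Each relevant form $f$ gives a point $x_f:R\to\overline{\mathbf Z}_\ell$.

The ring $R$ is Noetherian. By Chebotarev's theorem it is generated topologically over $\mathcal O$ by finitely many elements
$$y_j=t(\mathrm{Frob}_{q_j})-c_j\in\mathfrak m,\qquad c_j\in\mathcal O.$$
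For each quadratic field $K$ unramified outside $N\ell\infty$, let $G_K\subset G$ be the corresponding subgroup. Let $I_K\subseteq R$ be the ideal generated by the $t(g)$ with $g\notin G_K$. Fix finitely many generators of $I_K$ of the form $t(\mathrm{Frob}_q)$. We have $x_f(I_K)\neq0$, because $\rho_f$ is nondegenerate.

**Lemma 3.3.2.** *For each $\epsilon>0$, only finitely many of these forms satisfy $v(x_f(y_j))\ge\epsilon$ for all $j$.*

*Proof.* The points in question lie in a reduced affinoid $X$ in the generic fibre of $R$. By [BCh, Lemma 7.8.11], after a finite surjective base change and a blow-up, $t$ becomes the trace of a representation on a vector bundle. Cover the resulting space by finitely many affinoids on which the bundle is free.

We apply [BCo, Thms. B and C] to each of them. The locus of de Rham points with Hodge–Tate weights in a fixed interval is Zariski closed, and all its points become semistable over one finite extension of $\mathbf Q_\ell$. The fibre at a point over $x_f$ is $\rho_f$, since $\rho_f$ is irreducible. So $n(f)$ is bounded, and Lemma 3.1.2 applies. ∎

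**Definition 3.3.3.** Let $\Omega$ be the set of elements of $\overline{\mathbf F((\tau))}$ that are algebraic over the field generated over $\mathbf F$ by all $(1+\tau)^s$ with $s\in\mathbf Z_\ell$. Let $\kappa/\mathbf F((\tau))$ be finite.

An *exponential point* is a continuous local $\mathcal O$-algebra homomorphism $x:R\to\mathcal O_\kappa$ such that the $x(y_j)$ lie in $\Omega$ and are not all zero.

An *exponential functional* at $x$ is a nonzero map $\phi:I_K\to\mathcal O_\kappa$ which is $R$-linear through $x$ and sends the chosen generators into $\Omega$.

**Lemma 3.3.4.** *Let $g\in B_D$. There is an exponential point $x$ with $x(t(g))\in\mathbf F$ and with the following property. For every $K$ with $g\notin G_K$, there is an exponential functional $\phi:I_K\to\mathcal O_\kappa$ at $x$ with $\phi(t(g))\in\Omega$.*

The proof is given in §3.5. The next lemma expresses the smallness of $\Omega$.

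**Lemma 3.3.5.** *Let $Z\subseteq(\Omega\cap\mathcal O_\kappa)^n$, and let $u_z:U\to\mathcal O_\kappa$ be a spread function for each $z\in Z$. Suppose that $z\equiv z'\bmod\tau^j$ implies $u_z\equiv u_{z'}\bmod\tau^j$. Then the set of $g\in U$ such that $u_z(g)\in\Omega$ for some $z\in Z$ is null.*

*Proof.* Call a subset of $\mathcal O_\kappa^n$ *thin* if, for some $A$, it meets $O(j^A)$ classes modulo $\tau^j$. We claim that $\Omega\cap\mathcal O_\kappa$ is a countable union of thin sets.

Every element is a root of a nonzero polynomial
$$P_s(Y)=P\big(Y,(1+\tau)^{s_1},\dots,(1+\tau)^{s_a}\big),$$
where $P$ is a polynomial over $\mathbf F$ and $s\in\mathbf Z_\ell^a$. Fix $P$, of degree $b$ in $Y$, and fix an integer $h$. There are countably many such choices. Consider only those $s$ for which some coefficient of $P_s$ has $\tau$-adic valuation at most $h$.

If $s'\equiv s\bmod\ell^m$, then $P_{s'}\equiv P_s\bmod\tau^{\ell^m}$. So $P_s$ has valuation at least $\ell^m$ at any integral root of $P_{s'}$. Factoring $P_s$ into a constant and primitive linear factors, we see that these roots lie in at most $b$ classes modulo $\tau^j$, provided that $\ell^m\ge bj+h$. Taking the least such $m$ gives $O(j^a)$ classes in all. This proves the claim.

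By countable additivity, we may now assume that $Z$ is thin, that the values $u_z(g)$ lie in a fixed thin set, and that the $u_z$ are spread with a common constant $C$. For every $j$, the set in question then has outer measure $O(j^Ae^{-j/C})$, for a fixed $A$. Let $j\to\infty$. ∎

If the limit is induced from $K$, its trace vanishes identically outside $G_K$. The functional $\phi$ then takes the place of the trace.

**Lemma 3.3.6.** *Let $x$ be an exponential point. Suppose that $x\circ t$ is the trace of $\rho=\operatorname{Ind}_{G_K}^G\nu$, and that the ratio $\eta$ of $\nu$ to its conjugate has infinite order. If $\phi:I_K\to\mathcal O_\kappa$ is nonzero and linear through $x$, then $u=\phi\circ t$ is spread on $G\setminus G_K$.*

*Proof.* The function $u$ is continuous by the Artin–Rees lemma, and it is not identically zero. Define $\widetilde t:G\to\kappa[\varepsilon]/(\varepsilon^2)$ to be $\operatorname{tr}\rho$ on $G_K$ and $\varepsilon u$ outside $G_K$. This function is central and satisfies
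$$\widetilde t(gh)+\det\rho(g)\,\widetilde t(g^{-1}h)=\widetilde t(g)\widetilde t(h).$$
To see this, apply $\phi$ to the identity for $t$ if exactly one of $g,h$ lies outside $G_K$. Otherwise apply $x$, and use $x(I_K)=0$.

So $\widetilde t$ is a pseudocharacter lifting the trace of the absolutely irreducible representation $\rho$. It is therefore the trace of a deformation $(1+\varepsilon c)\rho$, with $c$ a continuous cocycle [Ch, Thm. 2.22]. Thus $u(g)=\operatorname{tr}(c(g)\rho(g))$ for $g\notin G_K$.

Choose a basis in which $\rho(G_K)$ is diagonal. The antidiagonal matrices form a $G$-stable summand $\mathfrak a$ of the adjoint representation. We may replace $c$ by its projection to $\mathfrak a$ without changing $u$. Choose $\gamma\in G_K$ such that $\eta(\gamma)\ne1$ is a principal unit. Put $G_\rho=\ker\rho$ and $W=c(G_\rho)$. Then $W$ is a compact additive subgroup of $\mathfrak a$, stable under $G$.

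We claim that $W\neq0$. Otherwise $c$ is inflated from $\rho(G)$. We have $H^1(\rho(G),\mathfrak a)=0$, because $\rho(G_K)$ is abelian of index two and $\operatorname{Ad}\gamma-1$ is invertible on $\mathfrak a$. So $c$ would be a coboundary, and $u$ would vanish.

The operator $\operatorname{Ad}\gamma+\operatorname{Ad}\gamma^{-1}-2$ acts on $\mathfrak a$ by the scalar $\beta=\eta(\gamma)+\eta(\gamma)^{-1}-2$, which is nonzero and topologically nilpotent. For $g\notin G_K$, the group $W_g=\operatorname{tr}(W\rho(g))$ is therefore an $\mathbf F_\ell[[\beta]]$-module.

This module is nonzero. Indeed, take $0\neq X\in W$. If $X$ has one nonzero entry, then $\operatorname{tr}(X\rho(g))\neq0$. If it has two, then $X$ and $(\operatorname{Ad}\gamma)X$ span $\mathfrak a$. By compactness, every $W_g$ contains an element whose valuation is bounded independently of $g$. So the order of the image of $W_g$ modulo $\tau^j$ grows exponentially with $j$, uniformly in $g$.

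Finally, $u(hg)=u(g)+\operatorname{tr}(c(h)\rho(g))$ for $h\in G_\rho$. So on the coset $G_\rho g$, the function $u$ is uniformly distributed in $u(g)+W_g$. ∎

*Proof of Proposition 3.3.1.* Let $g\in B_D$, and take $x$ as in Lemma 3.3.4. After enlarging $\kappa$, the function $x\circ t$ is the trace of a semisimple representation $\rho$. Its determinant has values in $\mathbf F$, so $r_\rho(g)\in\mathbf F$. Its projective image is infinite, since otherwise all its traces would be algebraic over $\mathbf F$ and all the $x(y_j)$ would vanish. Only countably many fields $\kappa$ occur, so we may fix $\kappa$. There are three cases.

*Suppose that $\rho$ is nondegenerate.* The tuple $z=(x(y_j))_j$ determines $r_\rho$, and does so compatibly with congruences modulo powers of $\tau$. By Lemmas 2.1.2 and 3.3.5, the elements $g$ arising in this way form a null set.

*Suppose that $\rho$ is irreducible and induced from $K$, with $g\notin G_K$.* Take $\phi$ as in Lemma 3.3.4. Let $z$ consist of the $x(y_j)$ and the values of $\phi$ on the generators of $I_K$. This tuple determines $\phi\circ t$ compatibly with congruences. By Lemmas 3.3.6 and 3.3.5, these $g$ form a null set.

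*In the remaining case*, $g\in G_K$ and $\rho|_{G_K}$ is a sum of two characters. Here either $K=\mathbf Q$ and $G_K=G$, or $\rho$ is induced from the quadratic field $K$. The ratio $\eta$ of the two characters has infinite order, and in the quadratic case conjugation inverts it.

The principal units of $\kappa$ are torsion-free. By class field theory, the pro-$\ell$ part of $\eta$ is therefore a faithful character of $\operatorname{Gal}(K_\infty/K)$, where $K_\infty$ is the cyclotomic $\mathbf Z_\ell$-extension of $\mathbf Q$ or the anticyclotomic $\mathbf Z_\ell$-extension of $K$. Since $r_\rho(g)\in\mathbf F$, the value $\eta(g)$ is a root of unity, and so $g$ fixes $K_\infty$. Thus $g$ lies in one of finitely many closed subgroups of infinite index. ∎

### 3.4. Proof of Theorem 1.0.3

Call $p\nmid N\ell$ *bad for* $f\in\mathcal F$ if $r_p(f)=\lambda$, or if $r_p(f)$ has degree less than $\min\{d,[F_f:\mathbf Q]\}$. In both cases $r_p(f)$ has degree at most $d$.

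The Frobenius classes of the primes that are bad for $f$ lie in
$$Z_f=\{r_f=\lambda\}\ \cup\bigcup_{\sigma:\ r_{f^\sigma}\neq r_f}\{r_f=r_{f^\sigma}\}.$$
This set is closed, and it is null by Lemma 2.1.1.

Let $B$ be the closure of the union of the Frobenius classes of all primes that are bad for some $f\in\mathcal F$. Take $g\in B$ outside the null set of Proposition 3.2.3. Write $g=\lim g_i$, where $g_i$ is a Frobenius element at a prime that is bad for $f_i$.

If some form $f$ occurs infinitely often among the $f_i$, then $g\in Z_f$. Otherwise we may assume that the $f_i$ are distinct. By Proposition 3.2.3 they eventually lie in a single $\mathcal F_D$, and $\operatorname{tr}\rho_{f_i}(g_i)\in E$ by the choice of $E$. So $g\in B_D$.

There are countably many $f$ and countably many $D$. By Proposition 3.3.1, the closed set $B$ is null. Hence the bad primes have density zero. ∎

### 3.5. Proof of Lemma 3.3.4

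Let $g_i\to g$ and $f_i$ be as in the definition of $B_D$. Put $x_i=x_{f_i}$ and $\epsilon_i=\min_jv(x_i(y_j))$. By Lemma 3.3.2, $\epsilon_i\to0$. We first construct a limit over a large valued field, and then specialize it to a local field.

Fix a nonprincipal ultrafilter on the indices. From now on, limits in $i$ and the words "most $i$" refer to it. Ultrapowers are denoted by a star. For $z=(z_i)\in\overline{\mathbf Q}_\ell^{\,*}$, put
$$w(z)=\lim v(z_i)/\epsilon_i\in[-\infty,+\infty].$$
Then $\mathcal V=\{w>-\infty\}$ is a valuation ring with maximal ideal $\{w=+\infty\}$. The function $w$ induces a real valuation on its residue field. Let $\mathcal L$ be the completion of that field. Since $w(\varpi)=+\infty$, it is an $\mathbf F$-algebra.

The maps $x_i$ define a homomorphism $x_\infty:R\to\mathcal O_{\mathcal L}$. It satisfies $w(x_\infty(\mathfrak m^j))\ge j$, and after reordering we have $w(x_\infty(y_1))=1$. Since $t(g_i)\to t(g)$ and $x_i(t(g_i))\in\mathcal O$, we have
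$$x_\infty(t(g))\in\mathbf F.$$

Let $K$ be such that $g\notin G_K$. One of the chosen generators $b_K$ of $I_K$ minimizes $v\circ x_i$ on $I_K$ for most $i$. The maps $b\mapsto x_i(b)/x_i(b_K)$ define a map $\phi_K:I_K\to\mathcal O_{\mathcal L}$, linear through $x_\infty$, with $\phi_K(b_K)=1$. By the Artin–Rees lemma, for each $j$ we have $t(g_i)-t(g)\in\mathfrak m^jI_K$ when $i$ is large. So
$$\phi_K(t(g))\text{ is the image of }\big(x_i(t(g_i))/x_i(b_K)\big)_i,\tag{3.5.1}$$
and the numerator here lies in $E^*$.

**Sublemma 1.** *For each prime $q\nmid N\ell$, the element $(a_q(f_i))_i$ is algebraic over $E^*(A)$ for some finitely generated subgroup $A\subset\mu_{\ell^\infty}^*$.*

*Proof.* The minimal polynomial of $a_q(f_i)$ over $\mathbf Q(\mu_{\ell^\infty})$ has degree at most $D$. Its coefficients are cyclotomic integers, and all their conjugates have absolute value at most $H=(1+2q^{(k-1)/2})^D$.

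We use an elementary case of Loxton's theorem [Lo]. Write such a coefficient as
$$\alpha=\sum_{0\le j<\ell^{n-1}}\alpha_j\zeta_{\ell^n}^j,\qquad\alpha_j\in\mathbf Z[\zeta_\ell].$$
By orthogonality, the mean of $|\sigma\alpha|^2$ over all embeddings $\sigma$ is the sum of the corresponding means for the $\alpha_j$. Each nonzero $\alpha_j$ contributes at least $1$. So at most $H^2$ terms are nonzero, independently of $i$. The roots of unity in these terms give finitely many elements of $\mu_{\ell^\infty}^*$. ∎

**Sublemma 2.** *Let $\xi_1,\dots,\xi_s\in\mu_{\ell^\infty}^*$. If their images in $\mathcal L$ are distinct, then these images are linearly independent over $\mathbf F$. The same holds for their images in the residue field of $\mathcal L$.*

*Proof.* We may assume that $s\geq2$. Let $W=\max_{a\neq b}w(\xi_a-\xi_b)$. This is finite in the first case and zero in the second. So it suffices to prove that $w(\sum c_a\xi_a)\le\ell W$ for all $c_a\in\mathcal O^\times$.

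For most $i$ the components $\xi_{a,i}$ are distinct. Write $\xi_{a,i}=\zeta^{e_a}$, with $\zeta\in\mu_{\ell^\infty}$ and $e_a\ge0$. Let $m$ be minimal such that the $e_a$ are distinct modulo $\ell^m$. Then
$$\max_{a\ne b}v(\xi_{a,i}-\xi_{b,i})=\ell^{m-1}v(\zeta-1).$$
In $\mathbf F[X]$, the polynomial $\sum\overline c_aX^{e_a}$ is not divisible by $X^{\ell^m}-1=(X-1)^{\ell^m}$. Hence $\sum c_a\xi_{a,i}$ is congruent modulo $\varpi$ to a unit times $(\zeta-1)^h$, for some $h<\ell^m$. For most $i$ we have $\ell^mv(\zeta-1)<v(\varpi)$. The sum then has valuation $h\,v(\zeta-1)$, which gives the bound. ∎

Choose one group $A$ that works in Sublemma 1 for all the primes occurring in the $y_j$ and in the generators of the ideals $I_K$. Let $\overline A$ be its image in $\mathcal L^\times$.

**Sublemma 3.** *The image of $E^*(A)\cap\mathcal V$ in $\mathcal L$ is $\mathbf F(\overline A)$.*

*Proof.* Let $A'$ be the kernel of $A\to\overline A$, and put $E'=E^*(A')$. The elements of $E'$ are represented by sequences $z_i\in E(\zeta_i')$, for roots of unity $\zeta_i'$ with $v(\zeta_i'-1)/\epsilon_i\to\infty$. The field $E(\zeta_i')$ has residue field $\mathbf F$. Its least positive valuation is at least $\min\{1,v(\zeta_i'-1)\}/[E:\mathbf Q_\ell]$, and the ratio of this to $\epsilon_i$ tends to infinity. So the image of $E'\cap\mathcal V$ is $\mathbf F$.

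A nonzero element of $E^*(A)$ is a quotient of two sums $\sum c_a\xi_a$, with $c_a\in E'$ and with the $\xi_a\in A$ distinct modulo $A'$. Divide each sum by a coefficient of least valuation. By Sublemma 2, the result is a unit of $\mathcal V$ with image in $\mathbf F[\overline A]$. If the original element lies in $\mathcal V$, so does the remaining factor from $E'$. The assertion follows. ∎

Let $z_1,\dots,z_n\in\mathcal O_{\mathcal L}$ list the $x_\infty(y_j)$, the values of the maps $\phi_K$ on the chosen generators, and the values $\phi_K(t(g))$. An algebraic extension of valued fields has an algebraic residue extension. So Sublemmas 1 and 3, together with (3.5.1), show that every $z_a$ is algebraic over $\mathbf F(\overline A)$.

We next describe $\overline A$. Let $A_1=\{\xi\in\overline A:w(\xi-1)>0\}$. By Sublemma 2, the group ring $\mathbf F[\overline A/A_1]$ embeds in the residue field of $\mathcal L$. So $\overline A/A_1$ is torsion-free, and we can write $\overline A=A_0\times A_1$. The valuation $w$ vanishes on the nonzero elements of the Laurent polynomial ring $S=\mathbf F[A_0]$. Since $x_\infty(y_1)$ is algebraic over $\mathbf F(\overline A)$ and has valuation $1$, the group $A_1$ is nontrivial.

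Lift a finite set of generators of $A_1$ to $A$. One of the lifts, say $(\eta_i)$, has the largest order for most $i$. Write its image as $1+\tau$. Each of the other lifts has the form $(\eta_i^{s_i})$, and its image is $(1+\tau)^s$, where $s=\lim s_i\in\mathbf Z_\ell$. In particular $\tau\neq0$, and
$$A_1\subseteq(1+\tau)^{\mathbf Z_\ell},\qquad\mathbf F[\overline A]\subseteq S[[\tau]]\subseteq\mathcal O_{\mathcal L}.$$

It remains to specialize the variables in $S$. For a large integer $h$, add the elements $x_\infty(y_j)^h/\tau$ and $\tau^h/x_\infty(y_1)$ to the list of the $z_a$. For each $z_a$, fix a nonzero polynomial over $\mathbf F[\overline A]$ that it satisfies.

Let $\mathcal C\subseteq\mathcal O_{\mathcal L}$ be the image of the $\tau$-adic completion of $S[\tau,Z_1,\dots,Z_n]$ under $Z_a\mapsto z_a$. This ring is Noetherian, $\tau$-adically complete and $\tau$-torsion-free. The elements $x_\infty(y_j)$ are topologically nilpotent in it. So it contains $x_\infty(R)$ and every $\phi_K(I_K)$.

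The $S$-algebra $\mathcal C/\tau$ is finitely generated, and $S$ injects into it. By generic freeness, it is flat and has nonzero fibres over a dense open subset of $\operatorname{Spec}S$. Choose a maximal ideal $\mathfrak b$ in that subset such that each of the fixed polynomials remains nonzero over $(S/\mathfrak b)[[\tau]]$. The sequences
$$0\to\mathcal C/\tau^j\xrightarrow{\ \tau\ }\mathcal C/\tau^{j+1}\to\mathcal C/\tau\to0$$
remain exact modulo $\mathfrak b$. So $\mathcal C/\mathfrak b\mathcal C$ is nonzero and $\tau$-torsion-free.

Since $S/\mathfrak b$ is a finite field, $(\mathcal C/\mathfrak b\mathcal C)[1/\tau]$ is a nonzero affinoid algebra over $\mathbf F((\tau))$. A maximal ideal of it gives a finite extension $\kappa/\mathbf F((\tau))$ and a continuous $\mathbf F[[\tau]]$-algebra map $\varsigma:\mathcal C\to\mathcal O_\kappa$. By the choice of $\mathfrak b$, every $\varsigma(z_a)$ lies in $\Omega$.

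Put $x=\varsigma\circ x_\infty$. Then $x(y_1)$ divides $\tau^h$, so it is nonzero, and $x$ is an exponential point with $x(t(g))\in\mathbf F$. Each map $\varsigma\circ\phi_K$ sends $b_K$ to $1$. It is therefore an exponential functional at $x$, and its value on $t(g)$ lies in $\Omega$. ∎
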